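# Fair division of conflicting goods: near-linearly many agents suffice for EF1

Claude

*Autonomous unpublished manuscript*

## Abstract

Indivisible goods are the vertices of a conflict graph of maximum degree Δ. All goods must be allocated, and each agent must receive an independent set. We prove that for arbitrary additive valuations there is such an allocation that is envy-free up to one good (EF1), provided there are at least CΔ log¹²(2Δ) agents. This is optimal up to the logarithmic factor. Bounds depending only on Δ were previously known only for agents with common preferences. The proof uses weight-equitable colourings to arrange the goods on a line, in such a way that a fair division of the line into intervals produces independent sets.

## 1. Introduction

Let G be a graph of maximum degree at most Δ ≥ 1 on a finite set M of goods. Each of n agents has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. The valuation is *additive* if $v_i(S)=\sum_{g\in S}v_i(g)$.

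An *allocation* is a partition $(A_1,\dots,A_n)$ of M into possibly empty bundles. It is *feasible* if every bundle is independent in G. It is *EF1* if, for all i and j with $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j-g)$.

Hummel and Hetland [8] studied this problem for additive valuations. They showed that a feasible EF1 allocation exists if n is at least the order of the largest component of G, and need not exist if n is at most the maximum degree. They asked what happens between these bounds. Since components can be arbitrarily large, the basic question is:

> Is there a number f(Δ) such that n ≥ f(Δ) agents with arbitrary additive valuations always have a feasible EF1 allocation? If so, how large is the least such number?

### Previous results

- For **identical** additive valuations, the problem is that of equitably colouring a vertex-weighted graph. Barman and Viswanathan [2] obtained a (1+ε)-approximation to EF1 with $O(\varepsilon^{-2}\log(1/\varepsilon)\,\Delta)$ agents, and a 2-approximation with Δ+1 agents. Their lower bound gives f(Δ) ≥ 3Δ/2 for odd Δ ≥ 3.
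- Haviv [7] then proved that 3Δ−1 agents suffice for exact EF1 when all agents **rank the goods in the same order**.
- For **arbitrary** additive valuations, Markakis and Samaris [10] proved existence when there are few goods, in particular when |M| ≤ 2n and Δ ≤ 2n/3.
- Other work relaxes the problem, by leaving goods unallocated [3] or by allowing some conflicts to be violated [11].

To our knowledge, f(Δ) was not known to be finite for any Δ ≥ 3.

### New results

**Theorem 1.** There is an absolute constant C with the following property. If at least $C\Delta\log^{12}(2\Delta)$ of the agents have additive valuations, then a feasible EF1 allocation exists. The remaining agents may have arbitrary monotone valuations.

Thus f(Δ) is finite, and $\Delta<f(\Delta)\le C\Delta\log^{12}(2\Delta)$. Nothing is assumed about the number of goods, their values, or agreement between the agents. With some agreement, the logarithms disappear.

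**Theorem 2.** If more than 60Δ agents share one additive valuation, then a feasible EF1 allocation exists, whatever the monotone valuations of the other agents. In particular, n > 60rΔ additive agents suffice if they have at most r distinct valuations.

Both theorems are existence results. We do not give a polynomial-time algorithm, and we do not decide whether f(Δ) = O(Δ).

### Method

Our colourings resemble those of Barman and Viswanathan [2]: given enough colours relative to Δ, one can spread vertex weight nearly evenly over independent sets. They do this by treating the heaviest vertices separately from the rest and setting aside a small exceptional set. In [2], the colour classes are the bundles, so approximate balance gives approximate fairness for one valuation.

We use a colouring only to *order* the goods. Igarashi's theorem on dividing a path then gives exact EF1 for all agents. The role of balance is to prevent any bundle from becoming long enough to contain an edge.

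This proves Theorem 2 (Section 2). It also proves Theorem 1 when many agents spread their value over many goods (Section 4). When most agents concentrate their value on a few goods, we force the required cuts by modifying some valuations. A stable matching ensures that the modifications do no harm (Sections 5 and 6).

## 2. Dividing a line, and the proof of Theorem 2

Given a linear order on M, an *interval* is a set of consecutive goods. Its *ends* are its first and last goods, and its *interior* consists of the others.

**Theorem 3 (Igarashi [9]).** For any linear order on M and any monotone valuations, there is an allocation into possibly empty intervals with the following property. For all i and j with $A_j\ne\emptyset$, some end g of $A_j$ satisfies $v_i(A_i)\ge v_i(A_j-g)$.

For an additive agent i, define
$$u_i(S)=v_i(S)-\max_{g\in S}v_i(g),\qquad u_i(\emptyset)=0.$$
The function $u_i$ is monotone. The EF1 condition for i says that $v_i(A_i)\ge u_i(A_j)$ for all j.

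Weight functions on M are extended additively to sets. If $w(g)=\min\{v_i(g),y\}$ for some y ≥ 0, then
$$u_i(S)\ge w(S)-y. \tag{1}$$

Call a partition $(U_1,\dots,U_k)$ of M *separated* if adjacent goods always lie in classes whose indices differ by at least 2. List the goods class by class. An interval that contains no whole class lies within two consecutive classes, so it is independent.

When we build a separated partition one good at a time, we call class t *permitted* for g if no neighbour of g has been put in class t−1, t or t+1. At most 3Δ classes are not permitted. Throughout the paper, indices outside their range are ignored.

**Proof of Theorem 2.** Let v be the shared valuation. We may assume |M| > 60Δ, since otherwise each agent can receive at most one good. We may also assume v(g) > 0 for all g, because there are finitely many allocations and EF1 is preserved under limits of valuations.

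By continuity there is y > 0 such that $w(g)=\min\{v(g),y\}$ has total weight 60Δy. (This is the truncation used for the truncated proportional share [1].) Scale so that y = 1.

Take k = 9Δ classes. Process the goods in non-increasing order of w, putting each into a lightest permitted class. At least 6Δ classes are permitted at each step, so every class ends with weight at most 60Δ/(6Δ)+1 = 11.

Fix t. If class t was not permitted for a good, that good has a neighbour at least as heavy in $U_{t-1}\cup U_t\cup U_{t+1}$. Such goods weigh at most 33Δ in total.

The other goods weigh at least 27Δ. Each was put into a class whose weight at that moment was at most the final value of $w(U_t)$. So each class received at most $w(U_t)+1$ of this weight. Hence $9\Delta(w(U_t)+1)\ge27\Delta$, that is, $w(U_t)\ge2$.

List the goods class by class and apply Theorem 3. Suppose some bundle contains a whole class. By (1), every agent i with valuation v then has $v(A_i)\ge1$, and so $w(A_i)\ge1$. This contradicts w(M) = 60Δ. Hence every bundle is independent. ∎

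## 3. Setup for Theorem 1

### Parameters

Put $a=10^4$. Let L ≥ 4 be the least even integer with $e^L>(a^8\Delta L^{12})^3$, so that L = O(log 2Δ). Define
$$W=a\Delta L^2,\quad N=a^2WL^2,\quad K=aNL^2,\quad q=a^4L^6,\quad p=qK=a^8\Delta L^{12}.$$
Then $p^3e^{-L}<1$.

We show that p additive agents suffice. Fix p additive agents and call them *selected*. The other agents enter only when we apply Theorem 3. As before, we may assume |M| > p. We write Γ(S) for the set of neighbours in G of goods in S.

### Heavy goods

For each selected agent i, let $T_i$ be a set of W goods of highest value to i. Put
$$y_i=\min_{g\in T_i}v_i(g),\qquad \sigma_i=\frac{4\,v_i(M\setminus T_i)}{N}+Ly_i .$$
Call a set S *thin* if, for every selected agent i,
$$|S\cap T_i|\le L\quad\text{and}\quad v_i(S\setminus T_i)\le\sigma_i .$$

Let Q be the set of *popular* goods, meaning those that lie in more than $p/(aL^2)$ of the sets $T_i$. Then $|Q|\le aWL^2=N/a$.

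### Favourite sets and the exceptional set

Process the selected agents one at a time. A good is *available* if it is not popular and lies in fewer than q of the sets chosen so far. Agent i chooses a set $X_i$ of maximum value among the nonempty independent sets of at most L available goods. Put $\tau_i=v_i(X_i)$.

At most $N/a+pL/q\le2LK<|M|$ goods ever become unavailable, so a choice always exists. Let B be the set of goods unavailable at the end. Then:

- $|B|\le2LK$.
- Each good lies in at most q of the sets $X_i$, and no $X_i$ meets Q.
- Every independent $S\subseteq M\setminus B$ with |S| ≤ L satisfies $v_i(S)\le\tau_i$.

Apply the last property to $S\cap T_i$. For every thin independent set $S\subseteq M\setminus B$, we obtain
$$v_i(S)\le\tau_i+\sigma_i,\qquad u_i(S)\le(1-1/L)\,\tau_i+\sigma_i . \tag{2}$$
The second inequality holds because the best good of a nonempty $S\cap T_i$ carries at least a 1/L fraction of that set's value.

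Call a selected agent *diffuse* if $\tau_i<4L\sigma_i$, and *concentrated* otherwise. One of the two kinds has at least p/2 members.

### A tail bound

A random set R ⊆ M is *ρ-spread* if $\Pr(S\subseteq R)\le\rho^{|S|}$ for every S ⊆ M.

**Lemma 4.** If R is ρ-spread and $w:M\to[0,b]$, then
$$\Pr\big(w(R)>2\rho\,w(M)+Lb\big)\le e^{-L}.$$
In particular, a (2/N)-spread set is thin with probability at least $1-2pe^{-L}$.

*Proof.* The case b = 0 is trivial, so scale to b = 1. Expanding the product gives
$$\mathbb E\,e^{w(R)}=\mathbb E\prod_{g\in R}\big(1+(e^{w(g)}-1)\big)\le\prod_{g\in M}\big(1+\rho(e^{w(g)}-1)\big)\le e^{2\rho w(M)} .$$
Markov's inequality gives the first statement. For the second, apply the first to the indicator of $T_i$, using 4W/N < 1, and to the restriction of $v_i$ to $M\setminus T_i$. ∎

## 4. Many diffuse agents

Suppose that at least p/2 selected agents are diffuse. A diffuse agent has $\sigma_i>0$, and hence $y_i>0$. Put
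$$w_i(g)=\min\{v_i(g),y_i\},\qquad \Omega_i=w_i(M)=Wy_i+v_i(M\setminus T_i).$$
Then $y_i\le\Omega_i/W$ and $\sigma_i\le L\Omega_i/W$. Therefore
$$\tau_i+\sigma_i<5L\sigma_i\le\frac{5\,\Omega_i}{a\Delta}. \tag{3}$$

Let k = 100Δ, which divides N. Build a separated partition $(U_1,\dots,U_k)$ by processing the goods in any fixed order and putting each into a uniformly random permitted class. Split every class into N/k *cells*, by sending each of its goods independently to a uniformly random cell.

At least 0.97k classes are permitted at every step. So each of the N cells is (2/N)-spread, and each union of at most three classes is (6/k)-spread.

Fix a diffuse agent i and a class t. We bound $w_i(U_t)$ from below. Let $\xi_g$ be the indicator that class t was permitted for g.

The function $h\mapsto w_i(\Gamma(\{h\}))$ has maximum at most $\Delta y_i$ and total at most $\Delta\Omega_i$. Apply Lemma 4 to this function and the set $U_{t-1}\cup U_t\cup U_{t+1}$. With probability at least $1-e^{-L}$,
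$$\sum_g(1-\xi_g)\,w_i(g)\le\frac{12\Delta\Omega_i}{k}+L\Delta y_i\le\frac{\Omega_i}{2}. \tag{4}$$

Next, put $x_g=w_i(g)/y_i\in[0,1]$. If $\xi_g=1$, then g enters $U_t$ with conditional probability at least 1/k. Since $1-e^{-x}\ge x/2$ on [0,1],
$$\mathbb E\big[e^{-x_g\mathbf 1[g\in U_t]}\ \big|\ \text{earlier choices}\big]\le e^{-\xi_gx_g/(2k)} .$$
It follows that $\exp\big(\sum_g\xi_gx_g/(2k)-w_i(U_t)/y_i\big)$ has expectation at most 1. So with probability at least $1-e^{-L}$,
$$w_i(U_t)\ge\frac1{2k}\sum_g\xi_g\,w_i(g)-Ly_i. \tag{5}$$

Since $(2pN+2pk)e^{-L}<1$, there is an outcome in which all cells are thin and (4) and (5) hold for all diffuse i and all t. By (1) and (3), in this outcome
$$u_i(U_t)\ge\frac{\Omega_i}{400\Delta}-(L+1)y_i\ge\frac{24\,\Omega_i}{a\Delta}>\tau_i+\sigma_i .$$

List the goods class by class, and cell by cell within each class. Apply Theorem 3, and suppose that some bundle contains a whole class. Then every diffuse agent has $v_i(A_i)>\tau_i+\sigma_i$. By (2), its bundle must meet B or meet two different cells.

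At most |B|+N < p/2 disjoint intervals can do this, a contradiction. So no bundle contains a whole class, and the EF1 allocation is feasible.

## 5. Two tools for concentrated agents

From now on, suppose that the set $\mathcal A$ of concentrated agents has size at least p/2.

### 5.1 Guards

Fix a linear order on M. A *guard* is an additive agent who has been given one *claim*, of one of two kinds.

- A *fixed claim* is a nonempty set X. Its only *ticket* is X. An interval *captures* the claim if X lies in its interior.
- A *flexible claim* is a set S with |S| ≥ 2. Its *tickets* are the sets S−g for g ∈ S. An interval *captures* the claim if it contains S.

An interval is *admissible* if it captures the claim of at most one guard.

**Lemma 5.** Suppose that the following hold.

1. Every admissible interval is independent.
2. For every guard i, every ticket J of i, and every admissible interval I disjoint from J, we have $u_i(I)\le v_i(J)$.

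Then a feasible EF1 allocation exists.

*Proof.* For a guard i, put $v_i'(S)=v_i(S)+v_i(M)+1$ if S contains a ticket of i, and $v_i'(S)=v_i(S)$ otherwise. For every other agent, put $v_i'=v_i$. These valuations are monotone and vanish on ∅. Apply Theorem 3 to them.

Suppose that $A_j$ captures the claim of a guard i ≠ j. After deleting either end, $A_j$ still contains a ticket of i. On the other hand, all tickets of i are nonempty subsets of $A_j$, so $A_i$ contains none. This contradicts the conclusion of Theorem 3. Hence every bundle is admissible, and so the allocation is feasible.

If i is a guard and $A_i$ contains a ticket of i, then condition 2 gives EF1 for i. In every other case $v_i(A_i)=v_i'(A_i)$. Since $v_i\le v_i'$, EF1 for $v_i'$ then implies EF1 for $v_i$. ∎

### 5.2 Markets

A *chain* is a nonempty family of subsets of M that is totally ordered by inclusion. A *market* is a pair $(\mathcal A',\mathcal E)$, where $\mathcal A'\subseteq\mathcal A$ and $\mathcal E$ is a set of chains.

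A market defines a bipartite multigraph. Its vertices are the agents of $\mathcal A'$ and two *seats* (e,1) and (e,2) for each chain $e\in\mathcal E$. For every S ∈ e with $u_i(S)>\tau_i$, agent i is joined to each seat of e by an edge *labelled* S.

Agents prefer edges with larger $u_i(S)$, and seats prefer edges with smaller labels. Ties are broken once and for all, in the same way in every market.

A matching is *stable* if every edge outside it has an endpoint that is matched by an edge it prefers. Stable matchings exist by the Gale–Shapley algorithm [4], which works unchanged with parallel edges. Fix one stable matching for each market.

A matched agent *holds* the label of its edge. A set is *blocked* if it contains the sets held by two different agents.

**Lemma 6.** Let i be an agent of a market. Put $\theta_i=u_i(S_i)$ if i holds $S_i$, and $\theta_i=\tau_i$ if i is unmatched. If S belongs to a chain of the market and $u_i(S)>\theta_i$, then S is blocked.

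*Proof.* Agent i prefers each of its two edges labelled S in that chain to its current situation. By stability, both seats of the chain are matched by edges whose labels are subsets of S. These edges belong to different agents. ∎

The next lemma says that almost every agent can rely on others to block the sets it desires, even after the market is perturbed. The small set of exceptions is fixed before the perturbation is known.

**Lemma 7.** For every market $(\mathcal A_0,\mathcal E_0)$ and integer d ≥ 1, there is a set $D\subseteq\mathcal A_0$ with $|D|\le(2d+3)|\mathcal E_0|$ that has the following property.

Let $(\mathcal A_1,\mathcal E_1)$ be any market such that at most d vertices belong to exactly one of the two markets. If $i\in\mathcal A_0\setminus D$, $S\in e\in\mathcal E_0\cap\mathcal E_1$ and $u_i(S)>\tau_i$, then S is blocked in $(\mathcal A_1,\mathcal E_1)$.

*Proof.* Let $\mu_0$ and $\mu_1$ be the stable matchings of the two markets.

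We first show that at most d agents of $\mathcal A_0$ are matched by $\mu_1$ but not by $\mu_0$. This is the standard comparison of two stable matchings (see [5, 6]). Such an agent $x_0$ is an end of a path component $x_0x_1\dots x_\ell$ of $\mu_0\triangle\mu_1$, with edges $f_1,\dots,f_\ell$. The inner vertices are matched by both matchings, so they belong to both markets.

Suppose that $x_\ell$ also belongs to both markets. Since $x_0$ is unmatched in $\mu_0$, stability of $\mu_0$ forces $f_2$ to exist and $x_1$ to prefer $f_2$ to $f_1$. Stability of $\mu_1$ then forces $f_3$ to exist and $x_2$ to prefer $f_3$ to $f_2$. Continuing in this way, we reach a contradiction at $x_\ell$. So $x_\ell$ belongs to only one market. Different agents $x_0$ give different vertices $x_\ell$, which proves the bound.

Now we define D. For $e\in\mathcal E_0$, consider the agents $j\in\mathcal A_0$ that are unmatched in $\mu_0$ and satisfy $u_j(S')>\tau_j$ for some S′ ∈ e. Let $S_{j,e}$ be the smallest such S′. Let $R_e$ consist of 2d+1 of these agents with the smallest sets $S_{j,e}$, or all of them if there are fewer.

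Let D consist of the agents matched by $\mu_0$ together with all members of the sets $R_e$. Then $|D|\le(2d+3)|\mathcal E_0|$.

Take i, e and S as in the statement. Since i ∉ D, we have $|R_e|=2d+1$, and $S_{j,e}\subseteq S_{i,e}\subseteq S$ for all $j\in R_e$. At most d members of $R_e$ are absent from $\mathcal A_1$, and at most d are matched by $\mu_1$. So some $j\in R_e$ is present and unmatched in the second market. By Lemma 6, $S_{j,e}$ is blocked there, and hence so is S. ∎

## 6. Many concentrated agents

We place the favourite sets of randomly chosen agents, called owners, along the line. These sets will be fixed claims that force cuts. An owner can serve as a guard only if the intervals too valuable to it are excluded. The other agents exclude them through a market.

### 6.1 Configurations

Let G′ be obtained from G by making Q a clique. Its maximum degree is at most Δ+N/a ≤ N/12.

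There are L *posts* at each position t ∈ [N]. A *configuration* consists of a *base colouring* φ: M → [N] and an agent of $\mathcal A$ at each post, called the post's *owner*. In a *partial configuration*, some posts may be vacant.

If i is an owner at t, the goods of $X_i$ are *planted* at t. The *locations* of a good are its base colour and, if it is planted, the position where it is planted. A (partial) configuration is *valid* if:

- **(V1)** The sets planted from different posts are disjoint. In particular, the owners are distinct.
- **(V2)** For each edge gh of G′, every location of g differs by at least 2 from every location of h.
- **(V3)** If i and j are distinct owners at equal or consecutive positions, then $X_j\cap T_i=\emptyset$.

Vacating a post preserves validity. We count the ways to make a single choice when all other choices are fixed.

*Choosing a base colour.* Each neighbour of a good has at most two locations, so it forbids at most six colours. At least N/2 base colours remain.

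*Filling a post at t.* An agent $i\in\mathcal A$ can fill the post unless one of the following holds. Here "nearby" means at t−1, t or t+1.

1. $X_i$ contains a planted good, a neighbour of a good planted nearby, or a good of $T_j$ for a nearby owner j. There are at most $NL^2+3L^2\Delta+3LW\le2NL^2$ such goods. They exclude at most $2NL^2q=2p/a$ agents.
2. $T_i$ contains a good planted nearby. Planted goods are not popular, so this excludes at most $3L^2\cdot p/(aL^2)=3p/a$ agents.
3. Some good of $\Gamma(X_i)$ has base colour t−1, t or t+1.

We used here that the sets $X_i$ avoid Q, so their neighbours in G′ are their neighbours in G.

Valid configurations exist: first fill the posts one by one, avoiding obstructions 1 and 2, and then choose the base colours one by one.

**Choose a valid configuration uniformly at random.** Conditional on all other choices, the base colour of a good is uniform on at least N/2 values. Hence each class $\varphi^{-1}(t)$ is (2/N)-spread.

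Let $H_t$ be the set of selected agents i for which $\varphi^{-1}(t)$ meets $(T_i\setminus Q)\cup\Gamma(X_i)$. Call φ *typical* if, for all t,
$$\varphi^{-1}(t)\text{ is thin},\qquad |B\cap\varphi^{-1}(t)|\le8aL^3+L,\qquad |H_t|\le p/a .$$
We claim that
$$\Pr(\varphi\text{ is not typical})\le(2p+2)Ne^{-L}. \tag{6}$$

The bounds for the first two conditions follow directly from Lemma 4, using $4|B|/N\le8aL^3$. For the third, weight each good by the number of selected agents i for which it lies in $(T_i\setminus Q)\cup\Gamma(X_i)$. Each weight is at most $p/(aL^2)+\Delta q\le2p/(aL^2)$, and the total is at most $p(W+L\Delta)\le2pW$. By Lemma 4, except with probability $e^{-L}$,
$$|H_t|\le \frac{8pW}{N}+\frac{2p}{aL}\le \frac pa .$$
This proves (6).

If φ is typical, obstruction 3 excludes at most 3p/a agents. Since $p/2-8p/a\ge p/4$, we have the following.

> **(★)** Conditional on a typical φ and on the owners of all other posts, the owner of a given post is uniform on a set of at least p/4 agents.

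### 6.2 The line and its market

Consider any valid (partial) configuration. The *position* ψ(g) of a good is the position where it is planted, or φ(g) if it is not planted. A good is *marked* if it is planted or belongs to B.

Let $Y_t$ be the set of marked goods of position t, and let $P_t$ be the set of unmarked goods of position t. Order M as
$$P_1,\ Y_1,\ P_2,\ Y_2,\ \dots,\ P_N,\ Y_N,$$
using one fixed order of M within each block. Define the *zones*
$$Z_t=Y_{t-1}\cup P_t\cup Y_t\qquad(t\in[N]).$$
By (V2), each zone is independent in G′. In particular, it contains at most one popular good.

Every interval either lies in a zone or has some $Y_t$ in its interior. Indeed, an interval that starts in $Y_{t-1}\cup P_t$ either stays in $Z_t$ or ends after $Y_t$. An interval that starts in $Y_N$ lies in $Z_N$.

For each zone and each marked good g in it, form two chains: the intervals of the zone that start at g, and those that end at g. The *market of the configuration* consists of all these chains and all agents of $\mathcal A$ who are not owners.

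If φ is typical, then $|Y_t|\le8aL^3+L+L^2\le9aL^3$. Each zone then contributes at most $36aL^3$ chains.

Call an owner i *content* if every set S that belongs to a chain of the market, is disjoint from $X_i$, and satisfies $u_i(S)>\tau_i$ is blocked.

**Lemma 8.** Some valid configuration has a typical base colouring and at least two content owners at every position.

*Proof.* Fix t, and let $F_t$ be the event that fewer than two owners at t are content. We compare the random configuration with the *reduced configuration*, obtained by vacating all posts at t.

**Step 1: a small set of exceptional agents.** Suppose φ is typical. Vacating the posts returns each good g planted at t to position φ(g). The only zones that can change are
$$Z_t,\quad Z_{t+1},\quad\text{and}\quad Z_{\varphi(g)},\ Z_{\varphi(g)+1}\ \text{ for } g \text{ planted at } t .$$
Call these zones *affected*. There are at most $2L^2+2\le3L^2$ of them.

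The two markets differ only in the L owners at t and in seats of chains from affected zones. So the number of vertices belonging to exactly one market is at most
$$L+2\cdot2\cdot3L^2\cdot36aL^3\le d:=450aL^5 .$$
Apply Lemma 7, with this d, to the market of the reduced configuration. That market has at most $36aNL^3=36LK$ chains, so
$$|D|\le(900aL^5+3)\cdot36LK\le p/a .$$
Put $D^*=D\cup H_{t-1}\cup H_t\cup H_{t+1}$. Then $|D^*|\le4p/a$, and $D^*$ depends only on the reduced configuration.

Condition on a reduced configuration with typical φ. By (★), each owner at t lies in $D^*$ with probability at most 16/a, even conditional on the other owners at t. Hence
$$\Pr\big(\varphi\text{ is typical and at least }L/2\text{ owners at }t\text{ lie in }D^*\big)\le2^L(16/a)^{L/2}\le e^{-L}. \tag{7}$$

**Step 2: a sufficient condition for being content.** Call an owner i at t *exposed* if $|\varphi(g)-\psi(h)|\le1$ for some good g planted at t and some $h\in T_i$. Here ψ refers to the full configuration.

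We claim that if φ is typical, then every owner i at t who is neither exposed nor in $D^*$ is content. Let S be disjoint from $X_i$ and belong to a chain arising from a zone Z of the full configuration.

If Z is not affected, the chain belongs to both markets. Since i ∉ D, Lemma 7 shows that S is blocked whenever $u_i(S)>\tau_i$.

If Z is affected, we show that $|S\cap T_i|\le1$. There are two cases.

- Suppose Z is $Z_{\varphi(g)}$ or $Z_{\varphi(g)+1}$ for some g planted at t. All goods of Z have position within 1 of φ(g). Since i is not exposed, Z misses $T_i$.
- Suppose Z is $Z_t$ or $Z_{t+1}$. The planted goods of S belong to other nearby owners, so they avoid $T_i$ by (V3). The unplanted goods of S avoid $T_i\setminus Q$, because $i\notin H_{t-1}\cup H_t\cup H_{t+1}$. Finally, Z contains at most one good of Q.

A zone consists of parts of at most two base colour classes, both thin, and at most $2L^2$ planted goods. Since $|S\cap T_i|\le1$ and i is concentrated,
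$$u_i(S)\le v_i(S\setminus T_i)\le2\sigma_i+2L^2y_i\le4L\sigma_i\le\tau_i .$$
So S does not need to be blocked. This proves the claim.

**Step 3: exposure.** Condition on all owners and on the base colours of all goods not planted at t. These data determine the line and its market, since neither uses the base colour of a planted good. So they determine whether $F_t$ holds.

Under this conditioning, the base colour of a good planted at t takes any given value with probability at most 2/N. Each owner at t is therefore exposed with probability at most
$$L^2\cdot3W\cdot\frac2N=\frac6{a^2}.$$
By Markov's inequality, with conditional probability at least 1/2, fewer than L/4 owners at t are exposed. Thus
$$\Pr(F_t)\le2\Pr\big(F_t\text{ holds and fewer than }L/4\text{ owners at }t\text{ are exposed}\big).$$

If the event on the right occurs and φ is typical, then by Step 2 at least $L-1-L/4\ge L/2$ owners at t lie in $D^*$. By (6) and (7),
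$$\Pr(F_t)\le2\big((2p+2)N+1\big)e^{-L}.$$
Summing over t and adding (6) gives a total failure probability of at most $10pN^2e^{-L}<p^3e^{-L}<1$. ∎

### 6.3 Completing the proof of Theorem 1

Take a configuration given by Lemma 8, with its line and its market. Appoint guards as follows.

- Each content owner i receives the fixed claim $X_i$.
- Each agent i matched in the market receives the set $S_i$ that it holds as a flexible claim. This is allowed because $u_i(S_i)>\tau_i\ge0$ implies $|S_i|\ge2$.

Owners do not take part in the market, so no agent receives two claims. We check the two conditions of Lemma 5.

Each $Y_t$ contains the fixed claims of two guards. So an admissible interval has no $Y_t$ in its interior. It therefore lies in a zone and is independent. This is condition 1.

For condition 2, let I be a nonempty admissible interval, contained in the zone $Z_t$. Every ticket of a matched guard i has value at least $u_i(S_i)>\tau_i$. The ticket of an owner i has value $\tau_i$.

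*Suppose both ends of I are unmarked.* Then $I\subseteq P_t\subseteq\varphi^{-1}(t)\setminus B$, so (2) applies. Every guard i is concentrated, so
$$u_i(I)\le(1-1/L)\tau_i+\sigma_i\le\tau_i .$$

*Suppose some end of I is marked.* Then I belongs to a chain of the market. It is not blocked, because a blocked interval captures the claims of two guards. For a matched guard i, Lemma 6 gives $u_i(I)\le u_i(S_i)$. For a content owner i with $I\cap X_i=\emptyset$, the definition of "content" gives $u_i(I)\le\tau_i$.

So condition 2 holds, and Lemma 5 gives a feasible EF1 allocation. Together with Section 4, this shows that $p=O(\Delta\log^{12}2\Delta)$ additive agents suffice. ∎
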